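\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_{p}}
\newcommand{\kb}{\bar{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}

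\begin{document}
\title{Motivic cohomology of affine group schemes modulo nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $G$ any affine group scheme of finite type over a perfect field of characteristic $p>0$, we determine the mod $p$ motivic cohomology of $BG$ up to nilpotents and $p$th powers. The answer is a ring of invariants $\F[a_{1},\ldots,a_{r}]^{W}$, where $r$ is the toral rank of $\Lie(G)$ and $W$ is a finite group. In particular, its spectrum is always irreducible.

We also prove that, for every smooth quotient stack, the cycle class map to mod $p$ \'etale motivic cohomology is an $F$-isomorphism in the range where the degree is at most twice the weight. Both sides are compared with the ring of invariant functions $f$ on the Lie algebras of the stabilizers that satisfy $f(x^{[p]})=f(x)^{p}$.
\end{abstract}

\section*{Introduction}

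Let $G$ be an affine group scheme of finite type over a perfect field $k$ of characteristic $p>0$, and let $\g$ be its restricted Lie algebra. When $G$ is infinitesimal, there are two kinds of theorems about $H^{*}(G,k)$. Friedlander-Parshall \cite{FP} and Andersen-Jantzen \cite{AJ} computed this ring exactly for first Frobenius kernels of reductive groups when $p$ is large. Suslin-Friedlander-Bendel \cite{SFB} described its spectrum for all infinitesimal $G$, in analogy with Quillen's theorem for finite groups \cite{Qui}.

For the motivic cohomology of the geometric classifying space $BG$ of \cite{Tot1,MV}, Primozic proved a theorem of the first kind. He computed the mod $p$ motivic cohomology of $BG_{(m)}$ for the Frobenius kernels $G_{(m)}$ of a split reductive group at a non-torsion prime \cite{Pri}. He also constructed a cycle class map to the \'etale motivic cohomology of the stack $\B G$, and showed that it is injective on the mod $p$ Chow rings of these Frobenius kernels. In this paper, we prove theorems of the second kind, for both motivic cohomology and the cycle class map, with no hypothesis on $G$ or $p$.

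A homomorphism of graded $\F$-algebras is an \emph{$F$-isomorphism} if every homogeneous element of its kernel is nilpotent and every homogeneous element of its target has a $p^{e}$th power in the image for some $e$. Let $r$ be the largest integer such that $G_{\kb}$ contains $\mu_{p}^{r}$. The group $GL_{r}(\F)$ permutes the connected components of the scheme of embeddings $\mu_{p}^{r}\to G$, taken up to conjugation by $G$. We let $W$ be the stabilizer of one of them (Definition \ref{defW}). For $G$ connected and $k=\kb$, this is the toral stabilizer of $\g$ introduced by Farnsteiner \cite{Far,BFS}.

\begin{theorem}[Theorem \ref{mainBG}]\label{introA}
For every affine group scheme $G$ of finite type over $k$, restriction to a subgroup $\mu_{p}^{r}\subset G_{\kb}$ gives an $F$-isomorphism
$$H^{*}(BG,\F(*))\to \F[a_{1},\ldots,a_{r}]^{W},$$
where each $a_{i}$ has degree $2$ and weight $1$. The kernel is a nilpotent ideal, and the image is a finitely generated domain of Krull dimension $r$.
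\end{theorem}

So a single subgroup detects nilpotence, even though the subgroups $\mu_{p}^{r}$ can form infinitely many conjugacy classes. For connected $G$, the answer depends only on $\g$. We obtain the Weyl group invariants for all Frobenius kernels of reductive groups, torsion primes included, and Dickson algebras for the groups of Cartan type.

Over fields of characteristic different from $p$ containing the $p$th roots of unity, Quillen's theorem for mod $p$ Chow rings is due to Yagita \cite{Yag} and Totaro \cite{Tot2} for finite groups, and to Hemminger \cite{Hem} for linear algebraic groups. There the spectrum has one irreducible component for each conjugacy class of maximal elementary abelian $p$-subgroups. Theorem \ref{introA} says that in characteristic $p$ there is always exactly one component.

Next, we consider the cycle class map. By a \emph{smooth quotient stack}, we mean a stack $\X=[Y/GL_{n}]$ with $Y$ smooth and quasi-projective over $k$. Every $\B G$ has this form. Let $J(\X)$ be the graded ring of invariant regular functions $f(y,x)$, where $y\in Y$ and $x$ lies in the Lie algebra of the stabilizer of $y$, such that $f(y,x^{[p]})=f(y,x)^{p}$. For $\X=\B G$, this is
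$$J(G)=\{f\in k[\g]^{G}: f(x^{[p]})=f(x)^{p}\}.$$

\begin{theorem}[Theorem \ref{maincl}]\label{introB}
Let $\X$ be a smooth quotient stack over $k$. The cycle class map
$$\cl: H^{*}(\X,\F(*))\to \bigoplus_{i\leq 2j}H^{i}_{\et}(\X,\F(j))$$
is an $F$-isomorphism. Both rings map to $J(\X)$ by $F$-isomorphisms.
\end{theorem}

Motivic cohomology vanishes for $i>2j$, so this is the whole range in which a comparison can hold. For smooth $G$, we compute the groups $H^{2j}_{\et}(\B G,\F(j))$ exactly (Theorem \ref{smooth}). We use this to show that neither nilpotents nor $p$th powers can be removed from Theorem \ref{introB}, even for Frobenius kernels (Example \ref{E8}).

Our treatment of Chow rings follows the strategy of \cite{Qui,Yag,Tot2,Hem}: we pass to a diagonalizable group and stratify by stabilizers. That strategy is not available for \'etale motivic cohomology, which is not homotopy invariant and is sensitive to unipotent stabilizers. Instead, we start from Totaro's description of Hodge cohomology \cite{Tot3} and prove two things. The Cartier operator corresponds to the $p$-operation on the Lie algebra (section \ref{secCartier}). An \'etale motivic class in the range $i\leq 2j$ is nilpotent as soon as its Hodge class is nilpotent (section \ref{secNil}). To deduce Theorem \ref{introA}, we prove a Chevalley restriction theorem for $J(G)$. Here we use Premet's idea of studying the torus generated by a high $p$-power of a general element of $\g$ \cite{Pre1}. Restriction theorems for Lie algebras of Cartan types $W$, $S$, and $H$ were proved in \cite{Pre2,BFS}.

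\section{Motivic cohomology of quotient stacks}

Throughout, $k$ is perfect of characteristic $p>0$, and $\Ch^{*}=CH^{*}/p$. A \emph{pair} $(\Gamma,Y)$ consists of a smooth affine $k$-group $\Gamma$ acting on a smooth quasi-projective $k$-scheme $Y$. We only use pairs in which $\Gamma$ is $GL_{n}$ or a split torus, or $Y=\Spec(k)$. We write
$$\X=[Y/\Gamma],\qquad d=\dim(Y).$$
The motivic cohomology of $\X$ is the equivariant motivic cohomology of \cite{EG}. It is computed on the schemes $(Y\times U)/\Gamma$, where $U$ is an open subset of a representation, with free action and with complement of large codimension. We have $H^{2j}(\X,\F(j))=\Ch^{j}(\X)$. For a closed subgroup scheme $G\subset GL_{n}$, the scheme $GL_{n}/G$ is smooth and quasi-projective. The pair $(GL_{n},GL_{n}/G)$ presents $\B G$, and its motivic cohomology is that of $BG$.

Let $T\subset GL_{n}$ be the diagonal torus, so that $\Ch^{*}(BT)=\F[t_{1},\ldots,t_{n}]$ and $\Ch^{*}(BGL_{n})=\F[c_{1},\ldots,c_{n}]$ is the ring of symmetric polynomials. The flag bundle formula \cite[Theorem 16.1]{Tot2} gives
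\begin{equation}\label{flag}
H^{*}_{T}(Y,\F(*))\cong H^{*}_{GL_{n}}(Y,\F(*))\otimes_{\F[c_{1},\ldots,c_{n}]}\F[t_{1},\ldots,t_{n}].
\end{equation}
In particular, restriction from $GL_{n}$ to $T$ is injective.

We use Thomason's generic slice theorem \cite[Proposition 4.10]{Tho}. It says that a nonempty reduced separated $T$-scheme of finite type over $k$ has a $T$-stable open subset of the form $(T/D)\times M$. Here $D\subset T$ is a closed subgroup scheme, and $M$ is smooth, nonempty, and connected, with trivial action. The stack $[((T/D)\times M)/T]$ is an iterated $\mathbb{G}_{m}$-torsor over $M\times \B T$, with one step for each element of a basis of the character group $X^{*}(T/D)$. Hence,
\begin{equation}\label{slice}
\Ch^{*}_{T}((T/D)\times M)\cong \Ch^{*}(M)\otimes \Sym(X^{*}(D)/p).
\end{equation}
The second factor is the ring of polynomial functions on $\Lie(D)$ with coefficients in $\F$.

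\begin{lemma}\label{band}
For $\X=[Y/GL_{n}]$, we have $H^{i}(\X,\F(j))=0$ unless $0\leq 2j-i\leq d$.
\end{lemma}
\begin{proof}
By \eqref{flag}, it is enough to show that the equivariant higher Chow groups $CH^{T}_{*}(Y,m;\F)$ vanish for $m>d$. By localization and the slice theorem, it is enough to treat $(T/D)\times M$. Geisser-Levine \cite[Theorem 8.3]{GL} show that
$$CH^{j}(M,m;\F)\cong H^{j-m}_{\textup{Zar}}(M,\Omega^{j}_{\log}),$$
which is zero unless $m\leq j\leq \dim(M)$. The bound $m\leq\dim(M)$ is unchanged on taking products with projective spaces. By localization, passing to a $\mathbb{G}_{m}$-torsor raises it by at most one. So the bound for $(T/D)\times M$ is $\dim(M)+\dim(T/D)\leq d$.
\end{proof}

As in \cite[section 8]{Pri}, \'etale motivic cohomology is defined by
$$H^{i}_{\et}(\X,\F(j))=H^{i-j}_{\et}(\X,\Omega^{j}_{\log}).$$
The construction of the cycle class map given there applies to any pair. Namely, homotopy invariance and \cite{GL} identify $H^{i}(\X,\F(j))$ with the Zariski cohomology of $\Omega^{j}_{\log}[-j]$ on the \v{C}ech nerve of $(Y\times U)/\Gamma\to\X$. Passing to the \'etale topology gives a ring homomorphism
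$$\cl:H^{*}(\X,\F(*))\to H^{*}_{\et}(\X,\F(*)).$$
It is natural for morphisms of pairs and for the extension $k\subset\kb$. It takes the first Chern class of a line bundle to the image of that bundle under $\textup{dlog}:\mathbb{G}_{m}\to\Omega^{1}_{\log}$. From now on, all sheaf cohomology is \'etale. The \emph{Hodge class} of an element of $H^{i}_{\et}(\X,\F(j))$ is its image in $H^{i-j}(\X,\Omega^{j})$.

\section{Hodge cohomology and invariant functions}

Let $(\Gamma,Y)$ be a pair and set $\mathfrak{v}=\Lie(\Gamma)$. Let $\omega$ be the cokernel of the map $\Omega^{1}_{Y}\to \mathfrak{v}^{*}\otimes\mathcal{O}_{Y}$ given by the action. Set
$$L(\Gamma,Y)=(\Spec_{Y}\Sym\omega)_{\textup{red}}\subset Y\times\mathfrak{v}.$$
Its $\kb$-points are the $(y,x)$ with $x\in\Lie(\Gamma_{y})$, where $\Gamma_{y}$ is the scheme-theoretic stabilizer. We view regular functions on $L(\Gamma,Y)$ as functions on its $\kb$-points.

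\begin{definition}
Let $J^{j}(\Gamma,Y)$ be the $\F$-vector space of $\Gamma$-invariant regular functions $f$ on $L(\Gamma,Y)$ that are homogeneous of degree $j$ in $x$ and satisfy
$$f(y,x^{[p]})=f(y,x)^{p}.$$
Set $J(\Gamma,Y)=\bigoplus_{j}J^{j}(\Gamma,Y)$. For $\X=[Y/GL_{n}]$, we write $J(\X)=J(GL_{n},Y)$.
\end{definition}

We compute cohomology on the \v{C}ech nerve $Y_{\bullet}$ of $Y\to\X$, with $Y_{m}=\Gamma^{m}\times Y$. A point $y\in Y(\kb)$ gives a simplicial point $y_{\bullet}=(1,\ldots,1,y)$. The next proposition is a consequence of Totaro's calculation of equivariant Hodge cohomology \cite[section 2]{Tot3}. We give the argument because we need a pointwise description of the map.

\begin{proposition}\label{hodge}
\begin{enumerate}
\item We have $H^{a}(\X,\Omega^{b})=0$ for $b-a>d$.
\item There is a homomorphism of graded $k$-algebras
$$\varphi:\bigoplus_{j}H^{j}(\X,\Omega^{j})\to \mathcal{O}(L(\Gamma,Y))^{\Gamma},$$
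natural in the pair, whose kernel consists of nilpotent elements. It is an isomorphism if $Y=\Spec(k)$.
\item For $y\in Y(\kb)$, there is an isomorphism of algebras
$$\bigoplus_{j}H^{j}\Big(\bigwedge\nolimits^{j}T^{*}_{y_{\bullet}}Y_{\bullet}\Big)\cong\Sym(\Lie(\Gamma_{y})^{*}).$$
The polynomial $\varphi(h)(y,-)$ is obtained from $h$ by evaluating forms at $y_{\bullet}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $Y_{m}=(\Gamma^{m+1}\times Y)/\Gamma$, and let $q_{m}:Y_{m}\to\X$ be the projection. Then $\Omega^{1}_{Y_{m}}=q_{m}^{*}K^{m}$ for the equivariant vector bundle
$$K^{m}=\ker\big(\Omega^{1}_{Y}\oplus(\mathfrak{v}^{*}\otimes\mathcal{O}_{Y})^{m+1}\to\mathfrak{v}^{*}\otimes\mathcal{O}_{Y}\big).$$
These form a cosimplicial vector bundle on $\X$. Its normalization is $\Omega^{1}_{Y}\to\mathfrak{v}^{*}\otimes\mathcal{O}_{Y}$, in degrees $0$ and $1$. The sheaf $\Omega^{b}$ on $Y_{\bullet}$ is the diagonal of the bicosimplicial system $(q_{m}^{*}\bigwedge^{b}K^{l})_{m,l}$. So the Eilenberg-Zilber theorem and smooth descent give isomorphisms
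$$H^{a}(\X,\Omega^{b})\cong H^{a}\Big(\X,\bigwedge\nolimits^{b}K^{\bullet}\Big)$$
that respect products. By d\'ecalage (\cite[I.4.3]{Ill1}, as used in \cite[proof of Theorem 2.1]{Tot3}), $\bigwedge^{b}K^{\bullet}$ is quasi-isomorphic to the Koszul complex with $\Omega_{Y}^{b-l}\otimes\Sym^{l}(\mathfrak{v}^{*})$ in degree $l$, and
$$\bigoplus_{j}\mathcal{H}^{j}\Big(\bigwedge\nolimits^{j}K^{\bullet}\Big)\cong\Sym\omega$$
as algebras. The Koszul complex lies in degrees $b-d$ to $b$, which proves (1).

Define $\varphi$ by the edge map $H^{j}(\X,\bigwedge^{j}K^{\bullet})\to H^{0}(\X,\Sym^{j}\omega)$. It is an isomorphism when $Y=\Spec(k)$. The fiber of $K^{\bullet}$ at $y$ is $T^{*}_{y_{\bullet}}Y_{\bullet}$, and the fiber of $\omega$ is $\Lie(\Gamma_{y})^{*}$. This gives (3).

Suppose that $\varphi(h)=0$. Then the image of $h$ in $H^{0}(\X,\Sym\omega)$ is nilpotent. Replacing $h$ by a power, we can assume that this image is zero, so that $h$ comes from $\tau_{\leq j-1}\bigwedge^{j}K^{\bullet}$. Then $h^{m}$ comes from $\tau_{\leq mj-m}\bigwedge^{mj}K^{\bullet}$, which is acyclic for $m>d$.
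\end{proof}

For $\alpha\in H^{2j}_{\et}(\X,\F(j))$, we write $\varphi(\alpha)$ for the function attached to the Hodge class of $\alpha$. We set $\Phi=\varphi\circ\cl$ on $\Ch^{*}(\X)$. A character $\chi$ of $\Gamma$ gives the cocycle $\textup{dlog}(\chi)$ on $Y_{1}$. So we can fix the sign of the identification in degree one so that
\begin{equation}\label{c1}
\Phi(c_{1}(\chi))(y,x)=d\chi(x).
\end{equation}

\section{The Cartier operator}\label{secCartier}

Let $B^{j}\subset Z^{j}\subset\Omega^{j}$ denote the exact and the closed forms. On a smooth $k$-scheme there are two ring homomorphisms $\iota,C:Z^{*}\to\Omega^{*}$, the inclusion and the Cartier operator. The operator $C$ is $p^{-1}$-linear and induces an isomorphism $Z^{j}/B^{j}\cong\Omega^{j}$. The sequence of \'etale sheaves
\begin{equation}\label{log}
0\to\Omega^{j}_{\log}\to Z^{j}\xrightarrow{\iota-C}\Omega^{j}\to0
\end{equation}
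is exact \cite[0.2]{Ill2}, \cite[section 1]{Mil}. In this section, we compute $C$ in terms of $\varphi$.

\begin{lemma}\label{devissage}
Suppose that we have exact sequences
$$0\to Z^{b}\to\Omega^{b}\to B^{b+1}\to0,\qquad 0\to B^{b}\to Z^{b}\to\Lambda^{b}\to0$$
of abelian sheaves, or of cosimplicial abelian groups, for $b\geq0$. Assume that $H^{a}(\Omega^{b})=H^{a}(\Lambda^{b})=0$ whenever $a<b$. Then $H^{j}(Z^{j})\to H^{j}(\Omega^{j})$ is an isomorphism for all $j$.
\end{lemma}
\begin{proof}
We show by induction on $a$ that $H^{a}(B^{b})=0$ for all $b>a$. This is clear for $a<0$. The first sequence and the vanishing of $H^{a-1}(B^{b+1})$ give $H^{a}(Z^{b})=0$. The second sequence then gives $H^{a}(B^{b})=0$. In particular, $H^{j-1}(B^{j+1})=H^{j}(B^{j+1})=0$, and the lemma follows from the first sequence.
\end{proof}

\begin{proposition}\label{cartier}
Let $(\Gamma,Y)$ be a pair and let $z\in H^{j}(\X,Z^{j})$. At every $\kb$-point $(y,x)$ of $L(\Gamma,Y)$, we have
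$$\varphi(Cz)(y,x)^{p}=\varphi(\iota z)(y,x^{[p]}).$$
Consequently, $\varphi$ maps $H^{2j}_{\et}(\X,\F(j))$ into $J^{j}(\Gamma,Y)$.
\end{proposition}
\begin{proof}
The last statement follows from the formula and \eqref{log}. To prove the formula, we can assume that $k=\kb$.

First, we consider K\"ahler differentials of an algebra $A\cong k[u_{1},\ldots,u_{s}]/(u_{1}^{p},\ldots,u_{s}^{p})$ with maximal ideal $\m$. The $A$-module $\Omega^{1}_{A}$ is free on the $du_{i}$. The usual map $f\mapsto[f^{p-1}df]$ to $H^{1}_{\textup{dR}}(A)$ is additive and $p$-linear. It kills $\m^{2}$, because $f^{p}=0$ for $f\in\m$. By the K\"unneth formula, it extends to a $p$-linear ring isomorphism $\bigwedge^{*}(\m/\m^{2})\to H^{*}_{\textup{dR}}(A)$, natural in $A$. Its inverse gives a surjection
$$C_{0}:Z^{b}(A)\to\bigwedge\nolimits^{b}(\m/\m^{2})$$
with kernel $B^{b}(A)$. Let $\ev:\Omega^{b}_{A}\to\bigwedge^{b}(\m/\m^{2})$ be evaluation at the closed point. If $\nu$ is a morphism from $\Spec(A)$ to a smooth scheme, and $\eta$ is a closed form defined near the image point, then
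\begin{equation}\label{C0}
C_{0}(\nu^{*}\eta)=\ev(\nu^{*}C\eta).
\end{equation}
Indeed, write $C\eta=\sum f_{I}\,dv_{I}$ in local coordinates that vanish at the image point. Then $\eta-\sum f_{I}^{p}v_{I}^{p-1}dv_{I}$ is exact, and $\nu^{*}f_{I}^{p}$ is the constant $f_{I}(0)^{p}$.

Now let $\h\subset\Lie(\Gamma_{y})$ be the span of $x,x^{[p]},x^{[p]^{2}},\ldots$. This is an abelian restricted subalgebra. So it is the Lie algebra of a commutative subgroup scheme $H\subset\Gamma_{y}$ of height at most one. There is a morphism from the bar construction $H^{\bullet}$ to $Y_{\bullet}$, given by $(h_{1},\ldots,h_{m})\mapsto(h_{1},\ldots,h_{m},y)$. Each $k[H^{m}]$ is an algebra of the type just considered, so \'etale cohomology on $H^{\bullet}$ is computed by global sections. Let $\Lambda^{b}$ be the cosimplicial vector space $\bigwedge^{b}T^{*}_{1}H^{\bullet}$. Its cohomology is $\Sym^{b}(\h^{*})$, in degree $b$. By Proposition \ref{hodge}(3) and \eqref{C0}, it is enough to prove that
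\begin{equation}\label{goal}
(C_{0}z)(x)^{p}=(\ev z)(x^{[p]})\qquad\text{for }z\in H^{j}(Z^{j}(H^{\bullet})).
\end{equation}

Since $H$ is commutative, the structure maps of $H^{\bullet}$ are homomorphisms. Invariant forms therefore give a cosimplicial isomorphism $\Omega^{b}(H^{\bullet})\cong k[H^{\bullet}]\otimes\Lambda^{b}$. So
$$H^{a}(\Omega^{b}(H^{\bullet}))\cong H^{a-b}(H,k)\otimes\Sym^{b}(\h^{*}).$$
By Lemma \ref{devissage}, $\ev$ is an isomorphism of algebras from $\bigoplus_{j}H^{j}(Z^{j}(H^{\bullet}))$ to $\Sym(\h^{*})$. Both sides of \eqref{goal} are $k$-algebra homomorphisms as functions of $z$. Hence, we can assume that $j=1$. Invariant $1$-forms on $H$ are cocycles, and they are closed because $\h$ is abelian. So we can assume that $z$ is an invariant $1$-form.

Let $\partial$ be the invariant derivation of $k[H]$ defined by $x$. Then $\partial^{p}$ is the one defined by $x^{[p]}$. For every closed $1$-form $\theta$ on $H$, we have Cartier's formula
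$$(C_{0}\theta)(x)^{p}=\big(\theta(\partial^{p})-\partial^{p-1}(\theta(\partial))\big)(1).$$
To check it, note that both sides are $k$-linear in $\theta$ and vanish on exact forms. For $\theta=f^{p-1}df$ with $f\in\m$, both sides equal $(\partial f)(1)^{p}$, since $(p-1)!=-1$ in $k$. If $\theta$ is invariant, then $\theta(\partial)$ is constant, and the formula becomes \eqref{goal}.
\end{proof}

\section{Nilpotence in \'etale motivic cohomology}\label{secNil}

\begin{lemma}\label{squarezero}
Let $\lambda,\mu:\mathcal{A}_{1}\to\mathcal{A}_{2}$ be homomorphisms of sheaves of differential graded rings with $\lambda-\mu$ surjective, and let $\mathcal{A}_{0}$ be their equalizer. Then the kernel of $H^{*}(\mathcal{A}_{0})\to H^{*}(\mathcal{A}_{1})$ has square zero.
\end{lemma}
\begin{proof}
The sequence $0\to\mathcal{A}_{0}\to\mathcal{A}_{1}\to\mathcal{A}_{2}\to0$ is an exact sequence of $\mathcal{A}_{0}$-modules. Let $\delta$ be its boundary map. If $\alpha$ and $\delta(\gamma)$ lie in the kernel, then $\alpha\cdot\delta(\gamma)=\pm\delta(\lambda(\alpha)\gamma)=0$.
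\end{proof}

\begin{proposition}\label{nil}
Let $(\Gamma,Y)$ be a pair and let $\alpha\in H^{i}_{\et}(\X,\F(j))$. Assume either that $i<2j$, or that $i=2j$ and $\varphi(\alpha)=0$. Then $\alpha$ is nilpotent.
\end{proposition}
\begin{proof}
In both cases, the Hodge class of $\alpha$ is nilpotent by Proposition \ref{hodge}. Replacing $\alpha$ by a power, we can assume that its Hodge class is zero. If $j=0$, this gives $\alpha=0$. So assume that $j>0$.

Consider the subcomplexes
$$F^{j}=(\Omega^{j}\to\Omega^{j+1}\to\cdots),\qquad N_{j}=(\Omega^{0}\to\cdots\to\Omega^{j-1}\to Z^{j})$$
of the de Rham complex of $Y_{\bullet}$. They satisfy $F^{j}F^{l}\subset F^{j+l}$ and $N_{j}N_{l}\subset N_{j+l}$. There are exact sequences
\begin{equation}\label{MV}
0\to Z^{j}[-j]\to F^{j}\oplus N_{j}\to\Omega^{\bullet}\to0.
\end{equation}
Apply Lemma \ref{squarezero} to the sum over $j$ of the sequences \eqref{log}, shifted by $[-j]$, and then to the sum of the sequences \eqref{MV}. We find that it is enough to prove that the images
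$$\alpha_{F}\in H^{i}(F^{j}),\qquad \alpha_{N}\in H^{i}(N_{j})$$
of $\alpha$ are nilpotent.

The image of $\alpha_{F}$ in $H^{i}(F^{j}/F^{j+1})$ is the Hodge class, so $\alpha_{F}$ comes from $F^{j+1}$. Then $\alpha_{F}^{m}$ comes from $H^{mi}(F^{mj+m})$. This group has a finite filtration by subquotients of the groups $H^{a}(\X,\Omega^{b})$ with $a+b=mi$ and $b\geq mj+m$. As $i\leq2j$, these indices satisfy $b-a\geq2m$. So $\alpha_{F}^{m}=0$ for $2m>d$, by Proposition \ref{hodge}(1). Replacing $\alpha$ by a power again, we can assume that $\alpha_{F}=0$.

Now $\alpha_{N}$ has two properties. Its image in $H^{i}(\Omega^{\bullet})$ equals that of $\alpha_{F}$, which is zero. Since $i\leq2j$, the map $H^{i}(N_{2j})\to H^{i}(\Omega^{\bullet})$ is injective. So $\alpha_{N}$ maps to zero in $H^{i}(N_{2j})$. Also, the Cartier operator gives a quasi-isomorphism $N_{j}/N_{j-1}\to\Omega^{j}[-j]$. It takes $\alpha_{N}$ to the Hodge class of $\alpha$, because $C=\iota$ on logarithmic forms. So $\alpha_{N}$ comes from a class $\beta\in H^{i}(N_{j-1})$.

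It follows that $\alpha_{N}^{j+1}$ is the image of $\beta^{j}\otimes\alpha_{N}$ under the product
$$N_{j(j-1)}\otimes N_{j}\to N_{j(j+1)}.$$
This product factors through $N_{j(j-1)}\otimes N_{2j}$. Hence, $\alpha_{N}^{j+1}=0$.
\end{proof}

\section{Cycle class map}

Let $\X=[Y/GL_{n}]$. We begin with the action of the diagonal torus $T$ on $Y$. Let $y\in Y(\kb)$ have stabilizer $D\subset T_{\kb}$. Restriction to the orbit of $y$ gives a map
\begin{equation}\label{orbit}
\Ch^{*}_{T}(Y)\to\Ch^{*}_{T}(T/D)=\Sym(X^{*}(D)/p).
\end{equation}
The target is generated by first Chern classes of characters of $T$. By \eqref{c1} and the naturality of $\Phi$, the map \eqref{orbit} takes $z$ to the polynomial $\Phi(z)(y,-)$ on $\Lie(D)$.

\begin{lemma}\label{kernel}
The kernel $I$ of $\Phi:\Ch^{*}_{T}(Y)\to J(T,Y)$ satisfies $I^{d+1}=0$.
\end{lemma}
\begin{proof}
Let $S_{l}\subset\Ch^{*}_{T}(Y)$ be the group of classes pushed forward from $T$-stable closed subsets of dimension at most $l$. Then $S_{d}=\Ch^{*}_{T}(Y)$ and $S_{-1}=0$. It is enough to show that $IS_{l}\subset S_{l-1}$.

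Let $z\in I$, and let $V\subset Y$ be a $T$-stable integral closed subscheme of dimension $l$. Choose an open subset $V^{0}=(T/D)\times M$ of $V$ as in the slice theorem. By \eqref{slice} and the description of \eqref{orbit}, the restriction of $z$ to $V^{0}$ lies in $\Ch^{>0}(M)\otimes\Sym(X^{*}(D)/p)$. After shrinking $M$, this restriction is zero. Then for $w\in\Ch_{*}^{T}(V)$, the class $z\cap w$ vanishes on $V^{0}$, so it comes from $V\setminus V^{0}$. The projection formula finishes the proof.
\end{proof}

\begin{lemma}\label{torus}
Every element of $J(T,Y)$ has a $p^{e}$th power in $\Phi(\Ch^{*}_{T}(Y))$ for some $e$. The ring $J(T,Y)$ is a finite $\F[t_{1},\ldots,t_{n}]$-module.
\end{lemma}
\begin{proof}
Subgroup schemes $A\subset\mu_{p}^{n}\subset T$ correspond, through their Lie algebras, to $\F$-rational subspaces of $\Lie(T)$. For $x\in\Lie(T)(\kb)$, let $A(x)$ be the smallest one whose Lie algebra contains $x$. Then $(y,x)$ lies in $L(T,Y)$ if and only if $A(x)$ fixes $y$. So $L(T,Y)$ is the finite union of the sets $V\times\Lie(A)$, where $A\subset\mu_{p}^{n}$ and $V$ is a connected component of the fixed scheme $Y^{A}$. Each $V$ is $T$-stable and smooth, with tangent spaces $(T_{y}Y)^{A}$ \cite[Proposition A.8.10]{CGP}.

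Let $Q$ be the ring of functions on $L(T,Y)(\kb)$ whose restriction to each $V\times\Lie(A)$ is a polynomial on $\Lie(A)$ with coefficients in $\F$. It is a subring of
$$P=\prod_{(A,V)}\Sym(X^{*}(A)),$$
which is a finite $\F[t_{1},\ldots,t_{n}]$-module. We have $J(T,Y)\subset Q$. Indeed, write $f=\sum f_{\kappa}(y)x^{\kappa}$ on $V\times\Lie(A)$, using $\F$-rational coordinates. The identity $f(y,x^{[p]})=f(y,x)^{p}$ says that $f_{\kappa}^{p}=f_{\kappa}$, so each $f_{\kappa}$ is a constant in $\F$. This proves the second statement.

Set $R=\Phi(\Ch^{*}_{T}(Y))$. Then $R\subset Q\subset P$ are finite extensions of finitely generated $\F$-algebras. We claim that two homomorphisms $Q\to\kb$ that agree on $R$ are equal. Each extends to $P$, so they are given by evaluation at points $(y,x)$ and $(y',x')$. The functions $\Phi(t_{i})$ show that $x=x'$. Put $A=A(x)$, and let $V$ and $V'$ be the components of $Y^{A}$ containing $y$ and $y'$.

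Consider the class $[V]\in\Ch^{*}_{T}(Y)$. By the self-intersection formula and \eqref{orbit},
$$\Phi([V])(y,x)=\prod_{\chi}d\chi(x),$$
where $\chi$ runs over the weights of $A$ on the normal space to $V$ at $y$. These weights are nontrivial, so $d\chi(x)\neq0$ by the minimality of $A$. On the other hand, if $V'\neq V$, then the orbit of $y'$ misses $V$ and $\Phi([V])(y',x)=0$. Hence, $V=V'$, which proves the claim.

It follows that $\Spec(Q)\to\Spec(R)$ is finite, surjective, and radicial. Such a morphism of finite type $\F$-schemes factors a power of Frobenius \cite[Proposition 6.6]{Kol}. That is, $Q^{p^{e}}\subset R$ for some $e$.
\end{proof}

We extend $\Phi$ and $\varphi$ by zero to the groups of degree $i$ and weight $j$ with $i<2j$. They remain ring homomorphisms.

\begin{theorem}\label{maincl}
Let $\X=[Y/GL_{n}]$ be a smooth quotient stack over $k$. Both maps
$$H^{*}(\X,\F(*))\xrightarrow{\cl}\bigoplus_{i\leq2j}H^{i}_{\et}(\X,\F(j))\xrightarrow{\varphi}J(\X)$$
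are $F$-isomorphisms. The kernel of the composite is a nilpotent ideal. Its image and $J(\X)$ are finitely generated $\F$-algebras.
\end{theorem}
\begin{proof}
The map $\varphi$ has the stated target by Proposition \ref{cartier}. By Lemma \ref{band}, the motivic classes with $i<2j$ form a nilpotent ideal. By \eqref{flag} and Lemma \ref{kernel}, the kernel of $\Phi$ on $\Ch^{*}(\X)$ is nilpotent. So the kernel of the composite is nilpotent.

Next, the restriction $J(\X)\to J(T,Y)$ is injective. Indeed, for $p^{N}\geq n$ and any point $(y,x)$ of $L(GL_{n},Y)$, the matrix $x^{[p]^{N}}$ is semisimple. So $(y,x^{[p]^{N}})$ is conjugate to a point of $L(T,Y)$, and
$$f(y,x)^{p^{N}}=f(y,x^{[p]^{N}})$$
for $f\in J(\X)$. By Lemma \ref{torus}, it follows that $J(\X)$ and $\Phi(\Ch^{*}(\X))$ are finite $\F[c_{1},\ldots,c_{n}]$-modules.

Let $f\in J(\X)$ be homogeneous. By Lemma \ref{torus} and \eqref{flag}, there is a power $q$ of $p$ such that
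$$f^{q}=\sum_{l}\Phi(z_{l})g_{l}\quad\text{on }L(T,Y),$$
with $z_{l}\in\Ch^{*}(\X)$ and $g_{l}\in\F[t_{1},\ldots,t_{n}]$. The functions $f$ and $\Phi(z_{l})$ are invariant under the permutation matrices. So the same equation holds with the $g_{l}$ replaced by $\sigma g_{l}$, for any $\sigma\in S_{n}$. For a variable $u$, we get
$$(u-f^{q})^{n!}=\prod_{\sigma\in S_{n}}\Big(u-\sum_{l}\Phi(z_{l})\,\sigma g_{l}\Big).$$
The coefficients on the right are polynomials in the $\Phi(z_{l})$ and in symmetric functions of the $t_{i}$. Hence, they lie in $\Phi(\Ch^{*}(\X))$. Let $q'$ be the largest power of $p$ dividing $n!$. Since $\binom{n!}{q'}$ is prime to $p$, the coefficient of $u^{n!-q'}$ shows that $f^{qq'}\in\Phi(\Ch^{*}(\X))$. Thus, the composite is an $F$-isomorphism.

By Proposition \ref{nil}, homogeneous elements of the kernel of $\varphi$ are nilpotent. So $\varphi$ is an $F$-isomorphism. Finally, let $\alpha\in H^{i}_{\et}(\X,\F(j))$ with $i\leq2j$. If $i<2j$, then a power of $\alpha$ is zero. If $i=2j$, choose $z$ and a power $q$ of $p$ with $\varphi(\alpha)^{q}=\Phi(z)$. Then $\alpha^{q}-\cl(z)$ is nilpotent, and so $\alpha^{qp^{e}}=\cl(z^{p^{e}})$ for large $e$.
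\end{proof}

We can also say which Hodge classes are algebraic up to $p$th powers.

\begin{corollary}
Let $h\in H^{j}(\X,\Omega^{j})$. Then $h^{p^{e}}$ is the Hodge class of an element of $\Ch^{*}(\X)$ for some $e$ if and only if $\varphi(h)(y,x^{[p]})=\varphi(h)(y,x)^{p}$ for all $(y,x)$.
\end{corollary}
\begin{proof}
The identity holds for a function if it holds for a $p^{e}$th power of that function, so the condition is necessary. Conversely, if it holds, then $\varphi(h)^{q}=\Phi(z)$ for some $z$ and some power $q$ of $p$. By Proposition \ref{hodge}(2), $h^{q}$ differs from the Hodge class of $z$ by a nilpotent element.
\end{proof}

\section{Motivic cohomology of $BG$}

Let $G\subset GL_{n}$ be a closed subgroup scheme with Lie algebra $\g$, and let $Y=GL_{n}/G$. Then $L(GL_{n},Y)$ is the vector bundle $(GL_{n}\times\g)/G$ over $Y$. So $J(\B G)$ is the ring $J(G)\subset k[\g]^{G}$ of the introduction. We now compute this ring up to $p$th powers.

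A \emph{toral frame} is a tuple $e=(e_{1},\ldots,e_{s})$ of linearly independent commuting elements of $\g\otimes\kb$ with $e_{i}^{[p]}=e_{i}$. Toral frames correspond to embeddings $\mu_{p}^{s}\to G_{\kb}$. The span of a toral frame is called a torus of $\g$. The \emph{toral rank} $r$ is the largest length of a toral frame. Let $E(\g)\subset\g^{r}$ be the reduced locally closed $k$-subscheme of toral frames of length $r$. Its $\kb$-points carry commuting actions of $G(\kb)$ and $GL_{r}(\F)$.

\begin{definition}\label{defW}
A \emph{$G$-component} of $E(\g)$ is a minimal nonempty open and closed subscheme that is stable under $G(\kb)$. Fix a $G$-component $E$, and let $W\subset GL_{r}(\F)$ be its stabilizer.
\end{definition}

The $G$-components partition $E(\g)$. We let $GL_{r}(\F)$ act on coordinates $a=(a_{1},\ldots,a_{r})$ so that $\sum a_{i}e_{i}$ is invariant.

\begin{proposition}\label{chevalley}
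The group $GL_{r}(\F)$ permutes the $G$-components transitively. For $f\in J(G)$ and $e\in E(\kb)$, the polynomial $\res(f)=f(\sum a_{i}e_{i})$ does not depend on $e$. This defines an injective $F$-isomorphism
$$\res:J(G)\to\F[a_{1},\ldots,a_{r}]^{W}.$$
\end{proposition}
\begin{proof}
The coefficients of $f(\sum a_{i}e_{i})$ are $G(\kb)$-invariant regular functions on $E(\g)$. They are equal to their own $p$th powers, because $(\sum a_{i}e_{i})^{[p]}=\sum a_{i}^{p}e_{i}$. So on $E$ they are constants in $\F$. It follows that $\res(f)$ is independent of $e$ and is $W$-invariant.

Choose $N$ with $p^{N}\geq n$, and put $s(x)=x^{[p]^{N}}$ for $x\in\g$. This element is semisimple, so it and its iterated $p$-powers span a torus, of dimension at most $r$. Let $\g^{0}\subset\g$ be the open subset where
$$s(x),\ s(x)^{[p]},\ \ldots,\ s(x)^{[p]^{r-1}}$$
are linearly independent. For $e\in E(\g)(\kb)$ and $\F$-linearly independent $b_{1},\ldots,b_{r}\in\kb$, the Moore determinant shows that $\sum b_{i}e_{i}$ lies in $\g^{0}$, and the associated torus is the span of $e$. In particular, $\g^{0}$ is nonempty, hence dense and connected.

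Over $\g^{0}$, the $r$ sections above span a subbundle of $\g\otimes\mathcal{O}$ whose fibers are tori. The $p$-operation is a $p$-linear endomorphism of this bundle that is bijective on geometric fibers. So its fixed points form an \'etale local system of $\F$-vector spaces of rank $r$. Let $\tilde{\g}\to\g^{0}$ be the $GL_{r}(\F)$-torsor of bases of this local system. There are equivariant morphisms
$$e:\tilde{\g}\to E(\g),\qquad a:\tilde{\g}\to\mathbb{A}^{r},\qquad\text{with }s(x)=\sum a_{i}e_{i}.$$
We saw above that $e$ is surjective. Since $\g^{0}$ is connected, $GL_{r}(\F)$ is transitive on the connected components of $\tilde{\g}$. It is therefore transitive on the $G$-components of $E(\g)$. Hence, $e^{-1}(E)\to\g^{0}$ is a $W$-torsor. On $e^{-1}(E)$, we have
$$f(x)^{p^{N}}=f(s(x))=\res(f)(a)$$
for $f\in J(G)$. This shows that $\res$ is injective.

Let $h\in\F[a_{1},\ldots,a_{r}]^{W}$ be homogeneous. The function $h(a)$ on $e^{-1}(E)$ descends to a regular function $\tilde{h}$ on $\g^{0}$. We claim that $\tilde{h}$ extends to $\g$. At a point of $\tilde{\g}$, the matrices $e_{i}$ are linearly independent and simultaneously diagonalizable, with eigenvalues in $\F$. So each $a_{i}$ is an $\F$-linear combination of the eigenvalues $\lambda_{1},\ldots,\lambda_{n}$ of $s(x)$. Thus, $a_{i}$ is a root of the monic polynomial
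$$\prod_{v\in\F^{n}}(u-v_{1}\lambda_{1}-\cdots-v_{n}\lambda_{n}).$$
Its coefficients are symmetric in the $\lambda_{l}$, so they belong to $k[\g]$. It follows that the rational function $\tilde{h}$ is integral over the polynomial ring $k[\g]$, which proves the claim.

Replacing $x$ by $x^{[p]}$ does not change the torus and replaces each $a_{i}$ by $a_{i}^{p}$. So $\tilde{h}(x^{[p]})=\tilde{h}(x)^{p}$ on $\g^{0}$, and hence on $\g$. In the same way, $\tilde{h}$ is homogeneous, and it is $G(\kb)$-invariant because $E$ is $G(\kb)$-stable. Then $\tilde{h}(gx)-\tilde{h}(x)$ is nilpotent in $k[G\times\g]$. So $\tilde{h}^{q}$ is $G$-invariant for some power $q$ of $p$, and $\tilde{h}^{q}\in J(G)$. For $e\in E(\kb)$ and $\F$-linearly independent $b_{i}$, we have
$$\tilde{h}\Big(\sum b_{i}e_{i}\Big)=h(b_{1}^{p^{N}},\ldots,b_{r}^{p^{N}})=h(b)^{p^{N}}.$$
Hence, $\res(\tilde{h}^{q})=h^{qp^{N}}$.
\end{proof}

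For $G$ connected and $k=\kb$, the transitivity statement is due to Farnsteiner \cite[Theorem 4.1]{Far}.

\begin{theorem}\label{mainBG}
Let $G$ be an affine group scheme of finite type over $k$, and let $\mu_{p}^{r}\to G_{\kb}$ be the embedding given by a point of $E(\kb)$. Projection to $\Ch^{*}(BG)$, followed by restriction to $\Ch^{*}(B\mu_{p}^{r})=\F[a_{1},\ldots,a_{r}]$, gives an $F$-isomorphism
$$H^{*}(BG,\F(*))\to\F[a_{1},\ldots,a_{r}]^{W}.$$
Its kernel is a nilpotent ideal. Its image is a finitely generated domain of Krull dimension $r$.
\end{theorem}
\begin{proof}
The subgroup $\mu_{p}^{r}$ is conjugate in $GL_{n}$ to a subgroup of $T$. So the description of \eqref{orbit} shows that the map is $\res\circ\,\Phi$. Now apply Theorem \ref{maincl} and Proposition \ref{chevalley}.
\end{proof}

\begin{corollary}\label{frobenius}
Let $G$ be a connected affine group scheme of finite type over $k$. For every $m\geq1$, the restriction $H^{*}(BG,\F(*))\to H^{*}(BG_{(m)},\F(*))$ is an $F$-isomorphism.
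\end{corollary}
\begin{proof}
The two groups have the same Lie algebra. As both are connected, the $G$-components and the $G_{(m)}$-components of $E(\g)$ are its connected components. So the two groups have the same $r$ and $W$.
\end{proof}

\section{Smooth groups and infinitesimal examples}

In this section, $k$ is algebraically closed.

\begin{lemma}\label{weyl}
Let $G$ be a smooth affine group with maximal torus $S$. Then $r=\dim(S)$, and $W$ is the image of $N_{G}(S)(k)$ in $GL(X^{*}(S)/p)$.
\end{lemma}
\begin{proof}
A torus of $\g$ is generated by one semisimple element. So it lies in the Lie algebra of a maximal torus of $G$ \cite[Proposition 11.8]{Bor}. Hence, $r=\dim(S)$, and $G(k)\times GL_{r}(\F)$ is transitive on $E(\g)(k)$. The $G(k)$-orbits are then finite in number and permuted transitively. One of them is closed, so they are all open and closed. Thus, they are the $G$-components, and $W$ is the image of the normalizer of $\Lie(S)$ in $G(k)$.

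If $g$ normalizes $\Lie(S)$, then $S$ and $gSg^{-1}$ are maximal tori of the reduced centralizer of $\Lie(S)$. They are conjugate in that centralizer. So $g$ acts on $\Lie(S)$ as an element of $N_{G}(S)(k)$ does.
\end{proof}

With Corollary \ref{frobenius}, this shows that $H^{*}(BG_{(m)},\F(*))$ is $F$-isomorphic to $\Sym(X^{*}(S)/p)^{W}$ for every smooth connected $G$, every $m\geq1$, and every $p$. For smooth groups, there is an exact statement on the \'etale side.

\begin{theorem}\label{smooth}
Let $G$ be a smooth affine group. Then $\varphi$ is an isomorphism
$$\bigoplus_{j}H^{2j}_{\et}(\B G,\F(j))\cong J(G).$$
If $p>2$, restriction to a maximal torus $S$ identifies this ring with $\Sym(X^{*}(S)/p)^{W}$.
\end{theorem}
\begin{proof}
We use the pair $(G,\Spec(k))$, for which $d=0$. By Proposition \ref{hodge}, $H^{a}(\B G,\Omega^{b})=0$ for $a<b$, and $\varphi$ identifies $H^{j}(\B G,\Omega^{j})$ with $\Sym^{j}(\g^{*})^{G}$. Lemma \ref{devissage}, with $\Lambda^{b}=\Omega^{b}$, shows that $\iota:H^{j}(Z^{j})\to H^{j}(\Omega^{j})$ is an isomorphism. By \eqref{log}, $H^{j}(\Omega^{j}_{\log})$ is the group of $z\in H^{j}(Z^{j})$ with $\iota z=Cz$. By Proposition \ref{cartier}, this condition says that $f=\varphi(\iota z)$ satisfies $f(x^{[p]})=f(x)^{p}$. This proves the first statement.

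The map $J(G)\to\Sym(X^{*}(S)/p)^{W}$ is injective by Proposition \ref{chevalley}. Dividing $G$ by the unipotent radical of $G^{0}$ does not change $S$ or $W$. So to prove surjectivity, we can assume that $G^{0}$ is reductive. For $p>2$, the Chevalley restriction theorem holds for $G^{0}$ \cite[7.12]{Jan2}. Since $G(k)=G^{0}(k)N_{G}(S)(k)$, it gives $k[\g]^{G}\cong k[\Lie(S)]^{W}$. Suppose that $f\in k[\g]^{G}$ restricts to a polynomial with coefficients in $\F$. Then the invariant $f(x^{[p]})-f(x)^{p}$ vanishes on $\Lie(S)$. It is therefore zero, and $f\in J(G)$.
\end{proof}

\begin{example}
Let $A=k[z_{1},\ldots,z_{r}]/(z_{i}^{p}-1)$, and let $G$ be the group scheme of height one whose Lie algebra is the Jacobson-Witt algebra $\textup{Der}(A)$. We claim that the quotient of $H^{*}(BG,\F(*))$ by its nilradical is exactly the Dickson algebra
$$\F[a_{1},\ldots,a_{r}]^{GL_{r}(\F)},$$
a polynomial ring on generators of weights $p^{r}-p^{i}$ for $0\leq i<r$.

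The derivations $z_{i}\,\partial/\partial z_{i}$ form a toral frame $e$. For any torus of $\textup{Der}(A)$, the algebra $A$ is spanned by weight vectors, so it is generated by $r$ of them. Hence, the toral rank is $r$. Since $A$ is the group algebra of $\F^{r}$, the group $GL_{r}(\F)$ acts on $A$, and this action moves $e$ to every toral frame with the same span. The automorphisms of $A$ form an open subset of the affine space $\m^{r}$, where $\m$ is the maximal ideal. So all of these frames lie in one connected component, and $W=GL_{r}(\F)$. Finally, the total Chern class of the representation $A$ restricts to $\prod_{v\in\F^{r}}(1+\sum v_{i}a_{i})$, whose homogeneous parts generate the Dickson algebra. The claim follows from Theorem \ref{mainBG}.

For $p\geq3$, Bois-Farnsteiner-Shu proved that $W=GL_{r}(\F)$ for every restricted Lie algebra of Cartan type \cite[Theorem A]{BFS}. So the mod $p$ motivic cohomology of any connected affine group scheme with such a Lie algebra is $F$-isomorphic to a Dickson algebra.
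\end{example}

\begin{example}\label{E8}
Let $G$ be of type $E_{8}$, let $p\in\{3,5\}$, and let $m\geq2$. We claim that
$$\cl:\Ch^{2}(BG_{(m)})\to H^{4}_{\et}(\B G_{(m)},\F(2))$$
is the zero map between two nonzero groups. In particular, the injectivity theorem \cite[Corollary 8.6]{Pri} fails at torsion primes.

Let $\theta$ generate the Weyl group invariants in $\Sym^{2}(X^{*}(S))$. It is nonzero modulo $p$. By Theorem \ref{smooth}, it gives a class in $H^{4}_{\et}(\B G,\F(2))$ whose function on $\g$ is nonzero. So this class remains nonzero on $\B G_{(m)}$.

The Dynkin index of $E_{8}$ is $60$ \cite[Part 2, section 16]{GMS}. That is, $c_{2}$ of every virtual representation of $G$ restricts to a multiple of $60\theta$ on $S$, and the adjoint representation gives $\pm60\theta$. This element is nonzero in $CH^{2}(BS_{(m)})=\Sym^{2}(X^{*}(S))/p^{m}$. Hence, $CH^{2}(BG_{(m)})\neq0$. This group is killed by a power of $p$ \cite[Proposition 2.1]{Pri}, so $\Ch^{2}(BG_{(m)})\neq0$.

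A subvariety of codimension two in a smooth variety is $-c_{2}$ of its structure sheaf, and $K_{0}(U/G_{(m)})$ is generated by representations. So every element of $CH^{2}(BG_{(m)})$ is a sum of second Chern classes of virtual representations. Every simple $G_{(m)}$-module extends to $G$ \cite[II.3.15]{Jan1}, so we can take these to be virtual representations of $G$. Their cycle classes vanish in $H^{4}_{\et}(\B G,\F(2))$ by Theorem \ref{smooth}, since $p$ divides $60$. This proves the claim.
\end{example}

\end{document}
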